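\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\Hyp}{{\mathcal H}yp}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
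\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\title[Hyperelliptic limits of quadrics]{Hyperelliptic limits of quadrics
and the leading term of the multiplication map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Polishchuk and Rains that
determines which quadrics through the canonical image of a hyperelliptic curve
are limits of quadrics through canonical curves. It applies to relations of all
degrees at once, in any characteristic. The same computation also yields a short
proof of their theorem comparing the blow-ups of the hyperelliptic locus and of
the ribbon locus.
\end{abstract}

\maketitle

\section*{Introduction}

The regular differentials on a smooth hyperelliptic curve $C_0$ of genus $g\ge 3$
satisfy $g-2$ more quadratic relations than those on a nonhyperelliptic curve.
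Which of these relations, that is, which elements in the kernel of
$$S^2H^0(C_0,\om_{C_0})\to H^0(C_0,\om_{C_0}^{\ot 2}),$$
survive in some family whose general member is nonhyperelliptic?

Polishchuk and Rains answered this question in \cite[Thm.\ 2.2.2]{PR}: the
relations correspond to symmetric matrices of size $g-2$, and the ones that survive
correspond to the singular matrices. Their proof computes a first order obstruction
by means of cotangent complexes, and then studies the singularities of the stack of
pairs (curve, quadric), using Noether's theorem and the dimension of the
hyperelliptic locus. The extension to relations of higher degree
\cite[Thm.\ 2.3.3]{PR} also requires limits in the Hilbert scheme and projective
normality of the canonical ribbons of Bayer and Eisenbud \cite{BE}.

Our main purpose is to prove these two statements directly (see Theorem
\ref{main-thm}). We work with one family over a discrete valuation ring and consider
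the multiplication maps in all degrees together. Their common leading term is a
homomorphism of graded modules from the kernel to the cokernel of the multiplication
map of $C_0$. Every such homomorphism is the contraction with a vector
$\la\in k^{g-2}$, and is surjective unless it is zero. By Nakayama's lemma, the
leading term is therefore the only obstruction to extending a relation. A telescoping
sum then expresses $\la$ through the Kodaira--Spencer class and shows that every
$\la$ occurs. This argument occupies Sections \ref{hyp-sec} and \ref{limit-sec}.
All it needs from deformation theory is that a first order deformation of a smooth
curve extends to $k[[t]]$.

In Section \ref{blow-sec} we also reprove the second main result of \cite{PR}, which
embeds the blow-up of the moduli space of framed curves along the hyperelliptic locus
into the blow-up of the Hilbert scheme along the ribbon locus (see Theorem
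\ref{blow-thm}). The original proof rests on equations and syzygies in a weighted
projective space. We observe instead that the ribbon locus is cut out by
discriminants of hyperplane sections, whose pull-backs are easy to compute.

Several ingredients have earlier sources. Higher order obstruction maps from the
kernel to the cokernel of a multiplication map were used, one degree at a time, by
Wang \cite{Wang}. The block form \eqref{block-eq} appears in the study of Fitting
ideals in \cite[Sec.\ 3.1]{PR}. Lemma \ref{hom-lem} is a version of the known
description of the conormal bundle of a rational normal curve (see \cite{BE} and
\cite[Sec.\ 1.1]{PR}). The fact that all ribbons come from deformations of a given
hyperelliptic curve is due to Fong \cite{Fong}, and Gonz\'alez \cite{Gon} extended it
to other double covers in characteristic zero; Proposition \ref{KS-prop} is a quick
route to this fact. The computation of the normal bundle in Lemma \ref{normal-lem} is
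that of \cite[Sec.\ 6]{BE}. We prove all of these here, and refer to \cite{PR} only
to compare statements.

\medskip

\noindent
{\it Conventions}. We work over a field $k$, which is arbitrary until Section
\ref{blow-sec}, and set $n=g-1\ge 2$. The curve $C_0$ is a smooth double cover of
$\P^1_k$ of genus $g$. ``Nonhyperelliptic'' means that the canonical map is an
embedding. We write $P_m=H^0(\P^1,\OO(m))$ for the space of polynomials in $x$ of
degree $\le m$.

\section{Canonical relations on a hyperelliptic curve}\label{hyp-sec}

\subsection{Kernel and cokernel of the multiplication map}

Write $C_0$ in the usual form $y^2+h(x)y=f(x)$, with $h\in P_{n+2}$ and
$f\in P_{2n+4}$. It is covered by the affine charts $U=\{x\ne\infty\}$ and
$V=\{x\neq 0\}$, with
\begin{equation}\label{charts-eq}
\OO(U)=k[x]\oplus k[x]\,y, \qquad \OO(V)=k[x^{-1}]\oplus k[x^{-1}]\,x^{-n-2}y.
\end{equation}
The divisor of the differential $\theta=dx/(2y+h)$ is $n$ times the fiber over
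$\infty$, so
$$H^0(C_0,\om_{C_0}^{\ot d})=(P_{dn}\oplus P_{dn-n-2}\,y)\,\theta^d.$$
Set $S=k[X_0,\ldots,X_n]$. The multiplication maps of all degrees form the
homomorphism
$$S\to\bigoplus_{d\ge 0} H^0(C_0,\om_{C_0}^{\ot d}): X_i\mapsto x^i\theta.$$
Its kernel is the homogeneous ideal $I$ of the rational normal curve
$D=\{(1:x:\ldots:x^n)\}$ in $\P^n$. Taking the coefficient of $y\theta^d$ identifies
its cokernel with the graded $S$-module
$$M=\bigoplus_{d\ge 2}M_d, \qquad M_d=P_{dn-n-2},$$
on which $X_i$ acts as multiplication by $x^i$. Note that $IM=0$ and that $M$ is
generated by $M_2=P_{n-2}\neq 0$.

\subsection{The matrix of a relation}

For $F\in I_d$, let $\partial_iF\in P_{dn-n}$ denote the value of
$\partial F/\partial X_i$ at $(1,x,\ldots,x^n)$. Euler's identity and the chain rule
give $\sum x^i\partial_iF=0$ and $\sum ix^{i-1}\partial_iF=0$. Hence, with a new
variable $w$, we can write
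\begin{equation}\label{phi-eq}
\sum_{i=0}^n w^i\,\partial_iF=(w-x)^2\,\phi(F), \qquad
\phi(F)=\sum_{j=0}^{n-2}w^jF_j(x), \qquad F_j\in P_{dn-n-2}=M_d.
\end{equation}
We regard $\phi(F)\in P_{n-2}\ot M_d$ as a matrix with the $g-2$ rows
$F_0,\ldots,F_{n-2}$. By the Leibniz rule, each map $F\mapsto F_j$ is a homomorphism
of graded $S$-modules $I\to M$.

For $p=\sum p_jx^j\in P_{n-2}$, the quadric
$$Q_p=\Big(\sum p_jX_j\Big)\Big(\sum p_jX_{j+2}\Big)-\Big(\sum p_jX_{j+1}\Big)^2
\in I_2$$
has $\phi(Q_p)=p(w)p(x)$. These products span the space of symmetric tensors in
$P_{n-2}^{\ot 2}$, whose dimension is $\binom{n}{2}=\binom{n+2}{2}-(2n+1)=\dim I_2$.
Thus, $\phi$ identifies $I_2$ with the space of symmetric matrices of size $g-2$.

Formula \eqref{phi-eq} says that $dF=\sum_j F_j\,(dX_{j+2}-2x\,dX_{j+1}+x^2dX_j)$
along $D$. So $\phi$ is the map called $\phi_d$ in \cite{PR}, and for $d=2$ it is
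inverse to the map $q\mapsto x_q$ used there.

For $\la=(\la_0,\ldots,\la_{n-2})\in k^{n-1}$, define
$$\de_\la:I\to M:F\mapsto \sum_j\la_jF_j.$$
Writing $\la(p)=\sum\la_jp_j$, we have
\begin{equation}\label{Qp-eq}
\de_\la(Q_p)=\la(p)\,p.
\end{equation}

\begin{lem}\label{hom-lem}
(i) If $\la\neq 0$ then $\de_\la$ is surjective.

\noindent
(ii) Every degree-preserving homomorphism of $S$-modules $\de:I\to M$ is equal to
$\de_\la$ for a unique $\la\in k^{n-1}$.
\end{lem}

\begin{proof}
(i) By \eqref{Qp-eq}, the image contains every $p\in M_2$ with $\la(p)\neq 0$. These
elements span $M_2$, which generates $M$.

(ii) Dehomogenize by setting $X_0=1$. Then $M$ becomes $k[x]$, and $I$ becomes the
ideal generated by $Y_i=X_i-X_1^i$, $2\le i\le n$. Expand $F\in I$ in the coordinates
$X_1,Y_2,\ldots,Y_n$. Since $\de$ kills $I^2$, we get
$\de(F)=\sum_{i\ge 2}\partial_iF\cdot\de(Y_i)$. By \eqref{phi-eq} we have
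$\partial_iF=F_{i-2}-2xF_{i-1}+x^2F_i$ (where $F_{n-1}=F_n=0$), so
$$\de(F)=\sum_j\la_jF_j$$
for some polynomials $\la_j\in k[x]$ independent of $F$. In particular,
$(\sum\la_jp_j)\,p=\de(Q_p)$ lies in $P_{n-2}$. Thus, $\sum\la_jp_j$ is a constant
whenever $\deg p=n-2$. Such $p$ span $P_{n-2}$, so all the $\la_j$ are constants.
Uniqueness follows from (i).
\end{proof}

\section{Limits of canonical relations}\label{limit-sec}

\subsection{The leading term of the multiplication map}

Let $R$ be a noetherian local ring with residue field $k$, and let $C$ be a smooth
proper curve over $R$ with special fiber $C_0$. The $R$-modules
$A_d=H^0(C,\om_{C/R}^{\ot d})$ are free, and their formation commutes with base
change. Lift the differentials $x^i\theta$ to a basis $u_0,\ldots,u_n$ of $A_1$, and
consider the multiplication map
$$\mu:R[X_0,\ldots,X_n]\to\bigoplus_d A_d:X_i\mapsto u_i.$$
Row and column operations bring its component of degree $d$ to the form
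\begin{equation}\label{block-eq}
\mu_d=\begin{pmatrix} 1&0\\ 0&B_d\end{pmatrix},
\end{equation}
where the entries of $B_d$ lie in the maximal ideal. Modulo this ideal, the source of
$B_d$ becomes $I_d$ and its target becomes $M_d$.

For the rest of this section, $R$ is a discrete valuation ring with uniformizer $t$
and fraction field $K$.

\begin{lem}\label{leading-lem}
Let $m\ge 1$ be such that $t^m$ divides $B_d$ for all $d$. Then the reductions of the
maps $t^{-m}B_d$ modulo $t$ are the components of $\de_\la$ for some $\la\in k^{n-1}$.
If $\wt{F}$ is any lift of $F\in I_d$ with $\mu(\wt{F})\in t^mA_d$, then
\begin{equation}\label{leading-eq}
\de_\la(F)=\text{the class of }\ t^{-m}\mu(\wt{F})\ \text{ in } M_d.
\end{equation}
\end{lem}

\begin{proof}
Let $\de:I\to M$ be the $k$-linear map formed by these reductions. Write
$\wt{F}=(F',F'')$ according to \eqref{block-eq}, so that $\mu(\wt{F})=(F',B_dF'')$.
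We see that lifts with $\mu(\wt{F})\in t^mA_d$ exist (take $F'=0$), and that for any
of them the class of $t^{-m}\mu(\wt{F})$ in $M_d$ is $\de(F)$. If $\wt{F}$ is such a
lift of $F$, then $X_i\wt{F}$ is such a lift of $X_iF$. Hence, $\de$ is $S$-linear,
and Lemma \ref{hom-lem}(ii) applies.
\end{proof}

\begin{prop}\label{limit-prop}
The curve $C_K$ is nonhyperelliptic if and only if some $B_d$ is nonzero. In this
case, take the largest possible $m$ in Lemma \ref{leading-lem}. Then $\la\neq 0$, and
a relation $F\in I_d$ lifts to $\ker(\mu_d)$ if and only if $\de_\la(F)=0$.
\end{prop}

\begin{proof}
If the canonical map of $C_K$ is an embedding, then for large $d$ the map
$\mu_d\ot K$ is surjective, so $B_d\ne 0$.

Conversely, suppose that some $B_d$ is nonzero. Then there is a largest $m$, and the
corresponding $\la$ is nonzero. By Lemma \ref{hom-lem}(i) and Nakayama's lemma, every
$t^{-m}B_d$ is a surjection of free modules. In particular, $\mu_2\ot K$ is
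surjective, so $C_K$ is nonhyperelliptic. Such a surjection splits, so its kernel,
which is $\ker(\mu_d)$, reduces onto the kernel of $\de_\la:I_d\to M_d$.
\end{proof}

\subsection{The leading term and the Kodaira--Spencer class}

Let $\pi:C_0\to\P^1$ be the double cover. We compute $H^1(C_0,\pi^*T_{\P^1})$ using
the covering $\{U,V\}$ and the vector field $\partial/\partial x$. It is equal to
$$\OO(U\cap V)/(\OO(U)+x^2\OO(V)),$$
so by \eqref{charts-eq} it has the basis $yx^{-j-1}$, $0\le j\le n-2$. The tangent
map of $\pi$ therefore gives a linear map
$$\kappa:H^1(C_0,T_{C_0})\to H^1(C_0,\pi^*T_{\P^1})=k^{n-1},$$
sending the class of a vector field $\xi$ on $U\cap V$ to the class of the function
$\xi(x)$. Since $\pi$ is separable, the cokernel of $T_{C_0}\to\pi^*T_{\P^1}$ has
finite support. Hence, $\kappa$ is surjective.

\begin{prop}\label{KS-prop}
Let $R=k[[t]]$, and let $\xi$ be the Kodaira--Spencer class of $C$. Then the vector
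$\la$ given by Lemma \ref{leading-lem} for $m=1$ is $\kappa(\xi)$.
\end{prop}

\begin{proof}
We work modulo $t^2$. Trivializations of $C$ over $U$ and $V$ give two lifts $x_U$,
$x_V$ of the function $x$ on $U\cap V$, and $x_V-x_U=t\,\xi(x)$ by the definition of
$\xi$ (this fixes our sign convention). Now $u_1/u_0$ is a regular lift of $x$ on
$U$, and $u_{n-1}/u_n$ is a regular lift of $x^{-1}$ on $V$. Therefore,
$$u_1/u_0-x_U\in t\,\OO(U), \qquad u_n/u_{n-1}-x_V\in t\,x^2\OO(V),$$
so $\kappa(\xi)$ is the class of $t^{-1}(u_n/u_{n-1}-u_1/u_0)$.

By \eqref{leading-eq} and by \eqref{Qp-eq} for $p=x^j$, we have
$u_ju_{j+2}-u_{j+1}^2=t\,(r_j+\la_jx^jy)\,\theta^2$ for some $r_j\in k[x]$. Hence,
$$\frac{u_n}{u_{n-1}}-\frac{u_1}{u_0}
=\sum_{j=0}^{n-2}\frac{u_ju_{j+2}-u_{j+1}^2}{u_ju_{j+1}}
=t\sum_{j=0}^{n-2}\big(r_jx^{-2j-1}+\la_j\,yx^{-j-1}\big).$$
Laurent polynomials in $x$ lie in $\OO(U)+x^2\OO(V)$, so $\kappa(\xi)=\la$.
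\end{proof}

\subsection{Limits of quadrics and of higher degree relations}

\begin{definition}
Following \cite{PR}, we call $F\in I_d$ a {\it limit of canonical relations} if it
lifts to $\ker(\mu_d)$ for some curve $C$ as above, over some discrete valuation ring
with residue field $k$, such that $C_K$ is nonhyperelliptic.
\end{definition}

\begin{thm}[{Polishchuk--Rains \cite[Thms.\ 2.2.2, 2.3.3]{PR}}]\label{main-thm}
Let $g\ge 3$ and $d\ge 2$. The limits of canonical relations in $I_d$ are exactly the
$F$ for which the matrix $\phi(F)$ has rank less than $g-2$. In particular, a quadric
$F\in I_2$ is such a limit exactly when the symmetric matrix $\phi(F)$ is degenerate.
\end{thm}

\begin{proof}
The rank condition says that the rows of $\phi(F)$ are linearly dependent, that is,
$\de_\la(F)=0$ for some $\la\neq 0$. It is necessary by Proposition \ref{limit-prop}.

Conversely, given such a $\la$, choose $\xi$ with $\kappa(\xi)=\la$. Deformations of
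a smooth projective curve are unobstructed and effective (see \cite[\S 1]{DM}), so
$\xi$ is the Kodaira--Spencer class of a curve $C$ over $k[[t]]$. By Proposition
\ref{KS-prop}, the maps $t^{-1}B_d$ reduce to $\de_\la\neq 0$. Thus, Proposition
\ref{limit-prop} applies with $m=1$, and shows that $C_K$ is nonhyperelliptic and
that $F$ lifts to $\ker(\mu_d)$.
\end{proof}

\section{Comparison of the two blow-ups}\label{blow-sec}

From now on the characteristic is not $2$. The spaces and maps in Theorem
\ref{blow-thm} below are defined over the prime field and commute with field
extensions, so we assume that $k$ is algebraically closed. We take $h=0$.

\subsection{Equations of the ribbon locus}

The sheaf associated with $M$ is the line bundle $L=\OO_{\P^1}(-n-2)$ on $D$. The
rows of $\phi$ give a map $\II_D/\II_D^2\to L^{\oplus(n-1)}$ of bundles of the same
rank. It is an isomorphism, because by Lemma \ref{hom-lem}(i) no nonzero combination
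of its components vanishes at a point. Thus, the subschemes $Z_\la\sub\P^n$ defined
by the ideals $\ker(\de_\la)$, for $[\la]\in\P^{n-2}$, are pairwise distinct, and
they are exactly the thickenings $Z$ of $D$ with $\II_D/\II_Z\simeq L$. These
subschemes and their $\PGL_g$-translates are the {\it canonical ribbons}.

Let $H_g$ be the Hilbert scheme of subschemes of $\P^n$ with Hilbert polynomial
$(2d-1)n$, let $R_g\sub H_g$ be the locus of canonical ribbons, and let $\ov{R}_g$ be
its closure, with the reduced structure. It is irreducible, and
$$\dim\ov{R}_g=\dim(\PGL_{n+1}/\PGL_2)+(n-2)=n^2+3n-5.$$

Fix $Z=Z_\la$. Choose $E\in I_2$ with $\de_\la(E)=1$ and set $e=E/X_0^2$, so that $e$
generates $\II_D/\II_Z$ where $X_0\neq 0$. Tangent vectors to $H_g$ at $Z$ are
homomorphisms $v:\II_Z\to\OO_Z$, where $v$ corresponds to the first order deformation
with local equations $F=\eps\, v(F)$, $F\in\II_Z$.

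\begin{lem}\label{normal-lem}
The scheme $H_g$ is smooth of dimension $n^2+5n$ at $Z$. Restriction of tangent
vectors to $\II_D^2$ gives a surjection
$$\rho:T_ZH_g\to H^0(D,L^{-2})=P_{2n+4}:v\mapsto v(e^2)|_D.$$
\end{lem}

\begin{proof}
Locally, $\II_D=(e_1,\ldots,e_{n-1})$ and $\II_Z=(e_1^2,e_2,\ldots,e_{n-1})$. Hence,
$Z$ is a local complete intersection, and its normal bundle $N$ has
$N^\vee|_D=\II_Z/\II_D\II_Z$. The latter bundle contains
$\II_D^2/\II_D\II_Z=L^2$, with quotient $\II_Z/\II_D^2\simeq L^{\oplus(n-2)}$. The
kernel of $N\to N|_D$ is $N|_D\ot L$. Thus, $N$ has a filtration whose quotients,
from the top, are
$$L^{-2},\quad (L^{-1})^{\oplus(n-2)},\quad L^{-1},\quad \OO_D^{\oplus(n-2)}.$$
None of them has $H^1$. So $\rho$ is surjective and $H^1(N)=0$, and $H_g$ is smooth
at $Z$ of dimension $h^0(N)=(2n+5)+(n-1)(n+3)+(n-2)=n^2+5n$.
\end{proof}

Let $\Lambda$ be the completed local ring of $H_g$ at $Z$. For $a\in k$, intersect
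the universal curve over $\Lambda$ with the hyperplane $X_1=aX_0$. The result is
finite and flat over $\Lambda$, since $X_1-aX_0$ is a nonzerodivisor on $Z$. Its
connected component through the point $x=a$ of $D$ has special fiber
$\Spec k[e]/(e^2)$, so this component is
\begin{equation}\label{section-eq}
\Spec\Lambda[e]/(e^2-2\alpha e-\beta),
\end{equation}
with $\alpha$ and $\beta$ in the maximal ideal. Let
$\Delta_a=\alpha^2+\beta\in\Lambda$ be its discriminant. Fix distinct elements
$a_0,\ldots,a_{2n+4}\in k$.

\begin{prop}\label{equations-prop}
The functions $\Delta_{a_0},\ldots,\Delta_{a_{2n+4}}$ generate the ideal of
$\ov{R}_g$ in $\Lambda$, and $d\Delta_a(v)=\rho(v)(a)$. In particular, $\ov{R}_g$ is
smooth at $Z$, and $\rho$ identifies its normal space with $P_{2n+4}$.
\end{prop}

\begin{proof}
On the first order deformation $v$ we have $e^2=\eps\,v(e^2)$, so $\alpha^2=0$ and
$\beta=\eps\,\rho(v)(a)$. This proves the formula for $d\Delta_a$. Since $\rho$ is
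surjective, the differentials $d\Delta_{a_i}$ are independent. Hence, the quotient
$\Lambda'$ of $\Lambda$ by the $\Delta_{a_i}$ is a regular local ring of dimension
$n^2+3n-5$.

A hyperplane section of a ribbon has a nonzero tangent space at each of its points,
so it is nowhere \'etale. The completed local ring of $\ov{R}_g$ at $Z$ is reduced,
and the geometric fibers of the universal curve over its minimal primes are ribbons.
Therefore, each $\Delta_a$ vanishes in this ring. Thus, it is a quotient of the
domain $\Lambda'$ of the same dimension, and so it is equal to $\Lambda'$.
\end{proof}

This is the identification of the normal space used in \cite[Sec.\ 3.6]{PR}. It shows
that $\Bl_{\ov{R}_g}H_g$ is smooth at the points lying over $R_g$, and that these
points are pairs $(Z,[f])$, with $f$ a nonzero binary form of degree $2g+2$ on the
support of $Z$. The {\it discriminant locus} $\DD$ consists of the pairs in which $f$
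has a multiple zero.

\subsection{The blow-up of the hyperelliptic locus}\label{coord-sec}

Let $\wt{\MM}_g$ be the stack of smooth curves of genus $g$ with a basis of regular
differentials given up to a common scalar, and let $\wt{\Hyp}_g$ be its hyperelliptic
locus. We use the following standard facts (see \cite{DM}, \cite{OS},
\cite[Sec.\ 2]{Lan}).
\begin{itemize}
\item $\wt{\MM}_g$ is a smooth, irreducible, separated Deligne--Mumford stack, and
$\wt{\Hyp}_g$ is a smooth closed substack of codimension $g-2$.
\item The canonical embedding identifies $\wt{\MM}_g\setminus\wt{\Hyp}_g$ with the
open subscheme $H_g^{\can}\sub H_g$ of smooth canonical curves.
\item The automorphism group of a point of $\wt{\Hyp}_g$ is generated by the
hyperelliptic involution $\si$. There are formal coordinates at this point such that
$\si$ negates $g-2$ of them, which cut out $\wt{\Hyp}_g$, and fixes the others.
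\end{itemize}

Set $\YY=\Bl_{\wt{\Hyp}_g}\wt{\MM}_g$, and let $Y$ be its coarse space. A point of
$\wt{\Hyp}_g$ is a smooth double cover $y^2=f$ of a rational normal curve, where $f$
is determined up to a scalar. Using the action of $\PGL_g$, we take this curve to be
$D$. The surjection $\kappa$ commutes with $\si$, which acts by $-1$ on the basis
$yx^{-j-1}$. So $\kappa$ kills the tangent space to the hyperelliptic locus and
identifies the normal space with $k^{n-1}$. Thus, the points of the exceptional
divisor lying over $D$ are the pairs
$$b=([f],[\la]),$$
where $f\in P_{2n+4}$ has only simple zeros on $\P^1$ and $[\la]\in\P^{n-2}$.

In the usual chart of the blow-up, the completed local ring of $\YY$ at $b$ is
$k[[s,t]]$, where $\si$ fixes the coordinates $s=(s_1,s_2,\ldots)$ and negates $t$,
and the exceptional divisor is $t=0$. The completed local ring of $Y$ is
$k[[s,t^2]]$. The axis $s=0$ carries a curve $C$ over $k[[t]]$ with normal direction
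$[\la]$; we scale $t$ so that its Kodaira--Spencer class has $\kappa(\xi)=\la$.

\begin{lem}\label{morphism-lem}
The canonical embedding extends to a morphism $\ga:Y\to H_g$, and $\ga(b)=Z_\la$.
\end{lem}

\begin{proof}
The kernel of the multiplication map of the universal curve defines a closed substack
of $\P^n\times\YY$, which is the canonical image away from the exceptional divisor.
It suffices to show that it is flat over $R=k[[s,t]]$, with special fiber $Z_\la$.

Consider the block form \eqref{block-eq} over $R$. The rank of $\mu_d$ is the same
for all hyperelliptic curves, so $t$ divides $B_d$. By Proposition \ref{KS-prop},
applied to the axis $s=0$, the value of $t^{-1}B_d$ at $b$ is $\de_\la$. Hence,
$t^{-1}B_d$ is surjective. Its kernel $\ker(\mu_d)$ is therefore a direct summand of
$R[X_0,\ldots,X_n]_d$ that reduces to $\ker(\de_\la)_d$, as required.
\end{proof}

\subsection{The open immersion}

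The following computation extends to all genera the familiar degeneration
$Q^2+t^2G=0$ of plane quartics to a double conic (see, e.g., \cite{LLLR}).

\begin{lem}\label{pullback-lem}
At the point $b=([f],[\la])$ we have $\ga^*\Delta_a=t^2\psi_a$, where
$\psi_a\in k[[s,t^2]]$ and $\psi_a(b)=f(a)$.
\end{lem}

\begin{proof}
The function $\ga^*\Delta_a$ is even in $t$. It vanishes for $t=0$, since the
exceptional divisor is reduced and maps to $\ov{R}_g$. So it is divisible by $t^2$,
and we can compute $\psi_a(b)$ on the axis $s=0$.

Let $\Gamma\sub C$ be the part of the divisor $u_1=au_0$ that specializes into $U$.
It is finite and flat over $k[[t]]$, with special fiber $\Spec k[y]/(y^2-f(a))$.
Since $\de_\la(E)=1$, formula \eqref{leading-eq} shows that on $\Gamma$ we have
$e=tz$, where $z\equiv y+c \pmod t$ for some $c\in k$. Thus, $1,z$ is a basis of
$\OO(\Gamma)$, and
$$z^2=2\alpha'z+\beta', \qquad\text{with}\quad \alpha'\equiv c,\quad
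\beta'\equiv f(a)-c^2 \pmod t.$$
The canonical map sends $\Gamma$ into \eqref{section-eq}, so also
$t^2z^2=2\alpha tz+\beta$. Hence, $\alpha=t\alpha'$ and $\beta=t^2\beta'$ on the
axis, and $t^{-2}\Delta_a=(\alpha')^2+\beta'\equiv f(a)\pmod t$.
\end{proof}

\begin{thm}[{Polishchuk--Rains \cite[Thm.\ 3.6.2]{PR}}]\label{blow-thm}
In characteristic different from $2$, the morphism $\ga$ lifts to an open immersion
$$\wt{\ga}:Y\hookrightarrow \Bl_{\ov{R}_g}H_g.$$
The image is obtained by removing the preimage of $\ov{R}_g\setminus R_g$, the strict
transform of $H_g\setminus H_g^{\can}$, and the closure of $\DD$.
\end{thm}

\begin{proof}
The open set $H_g^{\can}$ does not meet $\ov{R}_g$. At a point $b=([f],[\la])$ of the
exceptional divisor, the $2n+5$ values $f(a_i)$ are not all zero. So by Proposition
\ref{equations-prop} and Lemma \ref{pullback-lem}, the ideal of $\ov{R}_g$ generates
the invertible ideal $(t^2)\sub k[[s,t^2]]$. Hence, the lift $\wt{\ga}$ exists. The
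point $\wt{\ga}(b)$ has homogeneous coordinates $(f(a_0):\ldots:f(a_{2n+4}))$ with
respect to the generators $\Delta_{a_i}$, that is,
$$\wt{\ga}([f],[\la])=(Z_\la,[f]).$$
Thus, $\wt{\ga}$ is injective on closed points, and its image consists of
$H_g^{\can}$ and of all the points over $R_g$ that are not in $\DD$.

The integral separated algebraic space $Y$ maps into a connected component of the
smooth locus of $\Bl_{\ov{R}_g}H_g$. This map is quasi-finite, and it is birational
because it is an isomorphism over $H_g^{\can}$. By Zariski's Main Theorem, it is an
open immersion.

Finally, the image is open and is disjoint from $\DD$ and from the preimage of
$H_g\setminus(H_g^{\can}\cup\ov{R}_g)$, so it is disjoint from their closures. The
only other points that it misses lie over $\ov{R}_g\setminus R_g$, and it misses all
of those.
\end{proof}

\begin{rmk}
The set $H_g\setminus H_g^{\can}$ is referred to in \cite{PR} as the singular locus,
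or the locus of singular curves. We spell it out because for $g\ge 5$ the scheme
$H_g$ also contains smooth curves lying in a hyperplane, and these have to be removed
as well.
\end{rmk}

\end{document}
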